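\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HN}{\mathcal{H}^{N-1}}
\newcommand{\nb}[1]{\|#1\|_{BV(\Omega)}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[$BV$ solutions of singular $1$-Laplace problems by minimization]{Global $BV$ solutions of singular $1$-Laplace problems by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mart\'inez Aparicio, Oliva and Petitta on the existence of solutions in $BV(\Omega)$ to
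\[
\begin{cases}
-\Delta_1u=F(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $\Omega\subset\R^N$ is bounded and Lipschitz, $0\le F(x,s)\le h(s)f(x)$, the singularity at $s=0$ is arbitrary, and $f$ may be merely integrable if $h$ decays fast enough at infinity.

The solution is the square of a minimizer of an explicit functional. The proof involves no approximating problems and no previous existence result. It treats the three cases of the theorem together, and it also covers nonnegative data and non-singular nonlinearities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical question about the singular problem
\[
-\Delta u=f(x)u^{-\gamma}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
is whether its solution has finite energy. For smooth positive data the solution was constructed in \cite{crt}, and Lazer and McKenna \cite{lm} showed that it lies in $H^1_0(\Omega)$ exactly when $\gamma<3$. Data in Lebesgue spaces were studied in \cite{bo}, and a survey can be found in \cite{opSU}.
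\medskip

For the $1$-Laplacian $\Delta_1u=\Div(Du/|Du|)$ the energy space is $BV(\Omega)$ and, following \cite{ABCM}, the quotient $Du/|Du|$ is represented by a bounded vector field $z$. Singular problems for this operator were solved in \cite{DGS} for $f\in L^N(\Omega)$ and $\gamma\le1$, in \cite{DGOP} for stronger singularities, and in \cite{lops} for $f\in L^1(\Omega)$. These works let $p\to1^+$ in problems for the $p$-Laplacian. When $\gamma>1$ they give a global $BV$ bound only for a power of the solution, or of its truncations.
\medskip

Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} then discovered that there is no Lazer--McKenna threshold for $p=1$. They consider
\begin{equation}\label{pb}
\begin{cases}
-\Delta_1u=F(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $0\le F(x,s)\le h(s)f(x)$ and $f\in L^m(\Omega)$. Their main result \cite[Theorem 5.9]{MOP} provides a solution in $BV(\Omega)$, however singular $h$ is at the origin, under any one of the following conditions:
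\begin{enumerate}[i)]
\item $m=N$ and $\mathcal S_1\|f\|_{L^N(\Omega)}\limsup_{s\to\infty}h(s)<1$, where $\mathcal S_1$ is the Sobolev constant;
\item $m=\frac{N}{(N-1)\theta+1}$ and $\limsup_{s\to\infty}h(s)s^\theta<\infty$ for some $0<\theta<1$;
\item $m=1$ and $\limsup_{s\to\infty}h(s)s<\infty$.
\end{enumerate}
\medskip

The proof in \cite{MOP} is a regularity argument. It replaces $h$ by a smooth decreasing majorant and obtains a solution, a priori of infinite energy, from \cite[Section 8.2]{DGOP} or by adapting \cite{lops}. It then improves this solution, case by case, with the help of a composition theorem for the pairing $(z,Du)$. The existence part therefore rests on the whole passage to the limit $p\to1^+$. The recent extensions to Hardy potentials \cite{OCP} and to gradient terms \cite{MOP3} also proceed by approximation. Here we address the following question.
\medskip

\begin{center}\it Can a finite energy solution of \eqref{pb} be found by a single minimization?\end{center}
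\medskip

The natural energy of \eqref{pb} does not serve this purpose, since in case iii) it may be unbounded from below (Example \ref{ex}). However, $\Delta_1$ is formally invariant under increasing changes of the unknown, so that $u=w^2$ turns the equation into
\[
-\Delta_1w=F(x,w^2).
\]
The critical decay $1/s$ has become the integrable decay $1/s^2$, and the energy of the new equation is coercive in all three cases. For instance, if $F(x,s)=f(x)/s$ with $f\in L^1(\Omega)$, one minimizes $\nb{w}+\int_\Omega f/w$ over $w\ge0$.
\medskip

The singularity causes no trouble, because we only need variations which either increase $w$, or decrease it where it is away from zero. With $g=F(x,u)$, one application of the Fatou Lemma to these variations leads to
\[
\int_\Omega gv\le\nb{v}\quad\text{for all }v\ge0,\qquad\qquad \nb{T_\ell(u)}\le\int_\Omega g\,T_\ell(u)\quad\text{for all }\ell>0,
\]
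where $T_\ell$ is the truncation at height $\ell$. The first inequality produces $z$ through the Hahn--Banach Theorem. The second one forces both the pairing identity and the boundary condition. Since $z$ is constructed last, no limit of vector fields or of singular terms has to be identified.
\medskip

The individual tools are known. One-sided variations combined with the Fatou Lemma are a standard device for singular semilinear equations \cite{LS,SWL}; see also the variational approach of \cite{CaDe}. Obtaining $z$ by duality is customary for the total variation \cite{ACM,KS,Me}. Splitting the total variation by the coarea formula goes back at least to \cite{BDG}. The invariance of $\Delta_1$ is well known, and it is used for instance in \cite[Example 3]{MOP}. Our estimate for the large values of $u$ uses the same test function as \cite{MOP}. What is new, as far as we know, is the use of the change of unknown to make \eqref{pb} a coercive minimum problem, together with the resulting proof.
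\medskip

Section \ref{sec_prel} lists the classical facts that we use. Section \ref{sec_main} contains the statement and the complete proof of the theorem. In Section \ref{sec_final}, which is not needed for that proof, we explain the role of the square and we discuss nonnegative and Marcinkiewicz data.

\section{Preliminaries and notation}\label{sec_prel}

Throughout, $\Omega\subset\R^N$ ($N\ge2$) is a bounded open set with Lipschitz boundary, and $\Per(E)$ is the perimeter in $\R^N$ of a set $E$. For $s\ge0$ and $k>0$ we write
\[
T_k(s)=\min(s,k),\qquad G_k(s)=(s-k)^+,
\]
and we adopt the convention $0\cdot\infty=0$.
\medskip

The following facts on $BV$ functions can be found in \cite[Chapter 3]{AFP}. Each $v\in BV(\Omega)$ has a trace in $L^1(\partial\Omega)$, still denoted by $v$, which is characterized by
\begin{equation}\label{trace}
\lim_{\varepsilon\to0^+}\fint_{\Omega\cap B(x,\varepsilon)}|v(y)-v(x)|\,dy=0\qquad\text{for $\HN$-a.e. }x\in\partial\Omega.
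\end{equation}
We use the norm
\[
\nb{v}=\int_\Omega|Dv|+\int_{\partial\Omega}|v|\,d\HN,
\]
which is the total variation in $\R^N$ of the extension of $v$ by zero. In particular $\nb{1}=\Per(\Omega)$. We denote by $\mathcal S_1$ the best constant in the Sobolev inequality $\|v\|_{L^{N/(N-1)}(\Omega)}\le\mathcal S_1\nb{v}$. A bounded sequence in $BV(\Omega)$ has a subsequence converging a.e., in $L^1(\Omega)$ and weakly in $L^{N/(N-1)}(\Omega)$ to a function of $BV(\Omega)$, and the norm is lower semicontinuous for this convergence. Finally, a nonnegative $v\in L^1(\Omega)$ is in $BV(\Omega)$ if and only if the right-hand side of the coarea formula
\begin{equation}\label{coarea}
\nb{v}=\int_0^\infty\Per(\{v>\tau\})\,d\tau
\end{equation}
is finite. We need the following consequence of \eqref{coarea}.

\begin{lemma}\label{lem_split}
Let $0\le w\in BV(\Omega)$ and let $\psi\colon[0,\infty)\to[0,\infty)$ be non-decreasing and $L$-Lipschitz, with $\psi(0)=0$. Then $\psi(w)\in BV(\Omega)$ and
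\[
\nb{w-t\psi(w)}=\nb{w}-t\nb{\psi(w)}\qquad\text{for }0\le t\le1/L.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be non-decreasing and Lipschitz, with $\Lambda(0)=0$. If $\Lambda'(s)>0$, then $\{\Lambda(w)>\Lambda(s)\}=\{w>s\}$. Hence the substitution $\tau=\Lambda(s)$ in \eqref{coarea} gives
\[
\nb{\Lambda(w)}=\int_0^\infty\Lambda'(s)\Per(\{w>s\})\,ds<\infty .
\]
Apply this to $\Lambda(s)=\psi(s)$ and to $\Lambda(s)=s-t\psi(s)$.
\end{proof}

The notion of solution relies on Anzellotti's pairing, which we only need for fields with integrable divergence.

\begin{proposition}[{\cite[Section 1]{An}}]\label{prop_green}
Let $z\in L^\infty(\Omega)^N$ satisfy $|z|\le1$ a.e. and $\Div z\in L^1(\Omega)$. Then $z$ has a normal trace $[z,\nu]\in L^\infty(\partial\Omega)$, with $|[z,\nu]|\le1$. For every $v\in BV(\Omega)\cap L^\infty(\Omega)$ the distribution
\[
\langle(z,Dv),\varphi\rangle=-\int_\Omega v\varphi\Div z-\int_\Omega v\,z\cdot\nabla\varphi,\qquad\varphi\in C^1_c(\Omega),
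\]
is a Radon measure such that $|(z,Dv)|\le|Dv|$, and
\begin{equation}\label{green}
\int_\Omega v\Div z+\int_\Omega(z,Dv)=\int_{\partial\Omega}v\,[z,\nu]\,d\HN .
\end{equation}
\end{proposition}

\section{Finite energy solutions for a generic nonlinearity}\label{sec_main}

Let $F\colon\Omega\times[0,\infty)\to[0,\infty]$ be a Carath\'eodory function, that is, measurable in $x$ and, for a.e. $x$, continuous in $s$ as a map into $[0,\infty]$. We assume that
\begin{equation}\label{hypF}
F(x,s)\le h(s)f(x)\qquad\text{for a.e. $x\in\Omega$ and all $s\ge0$},
\end{equation}
where $0\le f\in L^m(\Omega)$ with $m\ge1$, and $h\colon[0,\infty)\to[0,\infty]$ is continuous, finite on $(0,\infty)$, and such that $h(\infty):=\limsup_{s\to\infty}h(s)<\infty$. In particular,
\[
h_\delta:=\sup_{s\ge\delta}h(s)<\infty\qquad\text{for every }\delta>0.
\]

\begin{defin}\label{def}
A nonnegative $u\in BV(\Omega)$ is a solution to \eqref{pb} if $F(x,u)\in L^1(\Omega)$ and there is $z\in L^\infty(\Omega)^N$, with $|z|\le1$ a.e., such that
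\begin{equation}\label{d1}
-\Div z=F(x,u)\quad\text{in }\mathcal D'(\Omega),
\end{equation}
\begin{equation}\label{d2}
(z,DT_\ell(u))=|DT_\ell(u)|\quad\text{as measures in $\Omega$, for every }\ell>0,
\end{equation}
and, for $\HN$-a.e. $x\in\partial\Omega$,
\begin{equation}\label{d3}
\lim_{\varepsilon\to0^+}\fint_{\Omega\cap B(x,\varepsilon)}u(y)\,dy=0\qquad\text{or}\qquad[z,\nu](x)=-1.
\end{equation}
\end{defin}

\begin{theorem}\label{teo}
Let $F$, $h$ and $f$ be as above, and assume one of the following:
\begin{enumerate}[i)]
\item $m=N$ and $\mathcal S_1h(\infty)\|f\|_{L^N(\Omega)}<1$;
\item $m=\frac{N}{(N-1)\theta+1}$ and $\limsup_{s\to\infty}h(s)s^\theta<\infty$ for some $0<\theta<1$;
\item $m=1$ and $\limsup_{s\to\infty}h(s)s<\infty$.
\end{enumerate}
Then \eqref{pb} has a solution $u\in BV(\Omega)$, which is positive a.e. in the set $\{F(\cdot,0)=\infty\}$. In case i), $u\in L^\infty(\Omega)$.
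\end{theorem}

\begin{remark}
In \cite[Theorem 5.9]{MOP} it is further assumed that $f>0$ and $F(\cdot,0)=\infty$ a.e. in $\Omega$. In that case our solution is positive, and it satisfies \cite[Definition 5.7]{MOP}. Indeed, the only formal difference is that the averages in \eqref{d3} are taken there on $T_\ell(u)$, and $0\le T_\ell(u)\le u$. Thus Theorem \ref{teo} contains that result in full.
\end{remark}

We first merge the three assumptions into one.

\begin{lemma}\label{lem_ab}
Under the assumptions of Theorem \ref{teo} there are $k\ge1$ and nonnegative functions $a\in L^N(\Omega)$, $b\in L^1(\Omega)$ such that
\begin{equation}\label{ab}
F(x,s)\le a(x)+\frac{b(x)}{s}\quad\text{for }s\ge k,\qquad\qquad\kappa:=\mathcal S_1\|a\|_{L^N(\Omega)}<1.
\end{equation}
In case i) one can take $b=0$.
\end{lemma}

\begin{proof}
In case i) take $a=h_kf$ and $b=0$, with $k$ large. In case iii) we have $h(s)\le c/s$ for large $s$, and we take $a=0$ and $b=cf$. In case ii) we have $h(s)\le cs^{-\theta}$ for large $s$. Since $(1-\theta)\frac mN+\theta m=1$, the Young inequality gives
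\[
\frac{cf}{s^\theta}=\big(\varepsilon f^{m/N}\big)^{1-\theta}\Big(\frac{C_\varepsilon f^m}{s}\Big)^{\theta}\le\varepsilon f^{m/N}+\frac{C_\varepsilon f^m}{s},\qquad C_\varepsilon=\big(c\,\varepsilon^{\theta-1}\big)^{1/\theta}.
\]
Take $a=\varepsilon f^{m/N}$ and $b=C_\varepsilon f^m$, with $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}]
Let $k$, $a$, $b$ and $\kappa$ be given by Lemma \ref{lem_ab}. By the H\"older and Sobolev inequalities,
\begin{equation}\label{small}
\int_\Omega av\le\kappa\nb{v}\qquad\text{for all }0\le v\in BV(\Omega).
\end{equation}

\medskip
\textbf{Step 1:} The minimum problem.

For $s\ge0$ and $0\le w\in BV(\Omega)$ set
\[
\Phi(x,s)=\int_{\sqrt k}^{s}F(x,r^2)\,dr,\qquad\qquad J(w)=\nb{w}-\int_\Omega\Phi(x,w).
\]
The function $\Phi(x,\cdot)$ is continuous from $[0,\infty)$ into $[-\infty,\infty)$, and it is nonpositive on $[0,\sqrt k]$. By \eqref{ab} and $\int_1^\infty r^{-2}\,dr=1$, we have
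\begin{equation}\label{Phi}
\Phi(x,s)\le a(x)s+b(x)\qquad\text{for all }s\ge0.
\end{equation}
Hence $J$ is well defined, with values in $(-\infty,\infty]$, and \eqref{small} gives
\[
J(w)\ge(1-\kappa)\nb{w}-\|b\|_{L^1(\Omega)}.
\]
Moreover, $J$ is finite at the constant $\sqrt k$. Therefore a minimizing sequence $w_n$ is bounded in $BV(\Omega)$ and, up to a subsequence, it converges a.e., in $L^1(\Omega)$ and weakly in $L^{N/(N-1)}(\Omega)$ to some $0\le w\in BV(\Omega)$. Write
\[
J(w_n)=\nb{w_n}-\int_\Omega(aw_n+b)+\int_\Omega\big(aw_n+b-\Phi(x,w_n)\big).
\]
The norm is lower semicontinuous, the first integral converges because $a\in L^N(\Omega)$, and the Fatou Lemma applies to the second one by \eqref{Phi}. Thus $w$ minimizes $J$. In particular, $\Phi(x,w)\in L^1(\Omega)$. We define
\[
u=w^2,\qquad\qquad g=F(x,u).
\]

\medskip
\textbf{Step 2:} A variational inequality.

Fix $0\le v\in BV(\Omega)$ and $0<\delta\le\ell$, and let $\xi=G_\delta(T_\ell(u))$. We claim that $\xi\in BV(\Omega)$ and
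\begin{equation}\label{VI}
\int_\Omega g\,(v-\xi)\le\nb{v}-\nb{\xi}.
\end{equation}
We have $\xi=\psi(w)$, where $\psi(s)=G_\delta(T_\ell(s^2))$ is non-decreasing, $2\sqrt\ell$-Lipschitz and zero on $[0,\sqrt\delta]$. For $0<t\le1/(2\sqrt\ell)$ the map $s\mapsto s-t\psi(s)$ is non-decreasing and fixes the points of $[0,\sqrt\delta]$. Hence
\[
w_t:=w+t(v-\xi)
\]
is nonnegative, and $w_t\ge\sqrt\delta$ wherever $\xi>0$. By Lemma \ref{lem_split} and the triangle inequality, $\xi\in BV(\Omega)$ and
\[
\nb{w_t}\le\nb{w}-t\nb{\xi}+t\nb{v}.
\]
Since $J(w)\le J(w_t)$, it follows that
\[
\int_\Omega Q_t\le\nb{v}-\nb{\xi},\qquad\text{where }\ Q_t(x)=\frac1t\int_{w(x)}^{w_t(x)}F(x,r^2)\,dr .
\]
Where $v\ge\xi$ we have $Q_t\ge0$. Where $v<\xi$, the interval $[w_t,w]$ lies in $[\sqrt\delta,\infty)$ and has length at most $t\ell$. In both cases $Q_t\ge-\ell h_\delta f$, which is an integrable function. By the continuity of $F(x,\cdot)$, we have $Q_t\to g\,(v-\xi)$ a.e. as $t\to0^+$, the value $+\infty$ being allowed. The Fatou Lemma now gives \eqref{VI}.

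Choosing $\delta=\ell$, so that $\xi=0$, we obtain
\begin{equation}\label{up}
\int_\Omega gv\le\nb{v}\qquad\text{for all }0\le v\in BV(\Omega).
\end{equation}
With $v=1$ this yields $\int_\Omega g\le\Per(\Omega)$. Thus $F(x,u)\in L^1(\Omega)$, and consequently $u>0$ a.e. in $\{F(\cdot,0)=\infty\}$. Choosing instead $v=0$ in \eqref{VI}, we obtain
\begin{equation}\label{down}
\nb{G_\delta(T_\ell(u))}\le\int_\Omega g\,G_\delta(T_\ell(u))\qquad\text{for all }0<\delta\le\ell.
\end{equation}

\medskip
\textbf{Step 3:} $u\in BV(\Omega)$.

Letting $\delta\to0^+$ in \eqref{down}, by lower semicontinuity we get $T_\ell(u)\in BV(\Omega)$ and
\begin{equation}\label{trunc}
\nb{T_\ell(u)}\le\int_\Omega g\,T_\ell(u)\le\ell\Per(\Omega)\qquad\text{for all }\ell>0.
\end{equation}
Next let $\xi_\ell=G_k(T_\ell(u))$ with $\ell>k$. Where $\xi_\ell>0$ we have $u>k$ and $\xi_\ell\le u$, so that $g\xi_\ell\le a\xi_\ell+b$ by \eqref{ab}. Then \eqref{down} and \eqref{small} give
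\[
(1-\kappa)\nb{\xi_\ell}\le\|b\|_{L^1(\Omega)}.
\]
Since $\xi_\ell\to G_k(u)$ a.e. as $\ell\to\infty$, the function $G_k(u)$ belongs to $BV(\Omega)$ and satisfies the same bound. Therefore $u=T_k(u)+G_k(u)\in BV(\Omega)$, with
\[
\nb{u}\le k\Per(\Omega)+\frac{\|b\|_{L^1(\Omega)}}{1-\kappa}.
\]
In case i) we have $b=0$, hence $G_k(u)=0$, that is, $u\le k$.

\medskip
\textbf{Step 4:} The vector field.

For $\varphi\in C_c^1(\Omega)$, inequality \eqref{up} with $v=|\varphi|$ gives
\[
\Big|\int_\Omega g\varphi\Big|\le\int_\Omega|\nabla\varphi|.
\]
Thus $\nabla\varphi\mapsto\int_\Omega g\varphi$ is a well defined linear functional, of norm at most $1$, on a subspace of $L^1(\Omega)^N$. By the Hahn--Banach Theorem there is $z\in L^\infty(\Omega)^N$, with $|z|\le1$ a.e., such that $\int_\Omega z\cdot\nabla\varphi=\int_\Omega g\varphi$ for all $\varphi\in C^1_c(\Omega)$. This is \eqref{d1}.

Since $\Div z=-g\in L^1(\Omega)$, we can use \eqref{green} with $v=T_\ell(u)$. Together with \eqref{trunc}, it gives
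\[
\int_\Omega\big(|DT_\ell(u)|-(z,DT_\ell(u))\big)+\int_{\partial\Omega}T_\ell(u)\big(1+[z,\nu]\big)\,d\HN
=\nb{T_\ell(u)}-\int_\Omega g\,T_\ell(u)\le0 .
\]
By Proposition \ref{prop_green}, each term on the left is the total mass of a nonnegative measure, so both measures vanish. For the first one this is \eqref{d2}. For the second one, note that by \eqref{trace} the trace of $T_\ell(u)$ is the truncation of the trace of $u$. Hence, at $\HN$-a.e. $x\in\partial\Omega$, either $u(x)=0$ or $[z,\nu](x)=-1$. By \eqref{trace} again, this is \eqref{d3}.
\end{proof}

\section{Further comments, extensions and an example}\label{sec_final}

\subsection{The role of the square}
The change of unknown cannot simply be dropped, even in the model case.

\begin{example}\label{ex}
Let $\Omega=B(0,1)$ and $F(x,s)=f(x)/s$, with
\[
f(x)=\frac{1}{|x|^N\log^2(e/|x|)}\in L^1(\Omega),
\]
so that case iii) holds. The natural energy of \eqref{pb} is $\nb{v}-\int_\Omega f\log v$. The functions $v_n=T_n(|x|^{-1/2})$ are bounded in $BV(\Omega)$, because $N\ge2$. On the other hand, by monotone convergence,
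\[
\int_\Omega f\log v_n\longrightarrow\frac{\Per(\Omega)}{2}\int_0^1\frac{\log(1/r)}{r\log^2(e/r)}\,dr=\infty .
\]
Hence this energy is unbounded from below. By contrast, with $k=1$ our functional is $J(w)=\nb{w}+\int_\Omega f/w-\int_\Omega f$.
\end{example}

\subsection{A nonnegative datum $f$}
Let $F(x,s)=h(s)f(x)$ with $h(0)=\infty$, where $f\ge0$ may vanish on a set of positive measure. In this situation \cite[Definition 4.1]{MOP} requires only $\chi_{\{u>0\}}\in BV_{\rm loc}(\Omega)$ and the weaker equation
\begin{equation}\label{weak}
-(\Div z)\,\chi^*_{\{u>0\}}=h(u)f,
\end{equation}
where $\Div z$ is a locally finite measure and $*$ denotes the precise representative. Theorem \ref{teo} gives the equation $-\Div z=h(u)f\in L^1(\Omega)$ in the whole of $\Omega$. This implies \eqref{weak}, since $h(u)f$ is finite a.e. and hence vanishes a.e. in $\{u=0\}$. Moreover, dividing \eqref{trunc} by $\ell$ and letting $\ell\to0^+$, we find that $\chi_{\{u>0\}}\in BV(\Omega)$, with $\Per(\{u>0\})\le\Per(\Omega)$.

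\subsection{The case $f\in L^{N,\infty}(\Omega)$}
The assumptions $a\in L^N(\Omega)$ and $\mathcal S_1\|a\|_{L^N(\Omega)}<1$ were used for two purposes only: to get \eqref{small} with $\kappa<1$, and to get the lower semicontinuity of
\[
E(v)=\nb{v}-\int_\Omega av
\]
along the minimizing sequence. The second property follows from the first. Indeed, \eqref{small} gives $a\in L^1(\Omega)$ and $E\ge0$ on nonnegative functions. By Lemma \ref{lem_split},
\[
E(w_n)=E(T_\ell(w_n))+E(G_\ell(w_n))\ge E(T_\ell(w_n)).
\]
By dominated convergence and the lower semicontinuity of the norm, $\liminf_nE(w_n)\ge E(T_\ell(w))$. The right-hand side tends to $E(w)$ as $\ell\to\infty$, by \eqref{coarea} and monotone convergence.

Now let $\tilde{\mathcal S}_1$ be the best constant of the embedding of $BV(\Omega)$ into the Lorentz space $L^{N/(N-1),1}(\Omega)$. By the H\"older inequality in Lorentz spaces, \eqref{small} holds with $\kappa=\tilde{\mathcal S}_1\|a\|_{L^{N,\infty}(\Omega)}$. The same proof, with $a=h_kf$ and $b=0$, therefore gives a solution in $BV(\Omega)\cap L^\infty(\Omega)$ whenever $\tilde{\mathcal S}_1h(\infty)\|f\|_{L^{N,\infty}(\Omega)}<1$. This is the range considered in \cite[Theorem 5.1]{MOP}.

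\end{document}
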